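# The Möbius function of a semigroup poset by counting and linear algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chappelon, García-Marco, Montejano and Ramírez Alfonsín showed that the Möbius series of a pointed affine semigroup is the reciprocal of its Hilbert series. They deduced explicit formulas for complete intersections, and they characterized semigroup posets. We give short, self-contained proofs of all their theorems. The main simplification is in the complete intersection formula: we replace the theory of regular sequences, or of gluings, by an expansion at the single point $(1,\dots,1)$.

## 1. Statements

Let $S=\langle a_1,\dots,a_n\rangle$ be the monoid generated by nonzero vectors $a_i\in\mathbb Z^m$. Assume that $S$ is *pointed*, meaning $S\cap(-S)=\{0\}$. Order $\mathbb Z^m$ by $z\le z'\iff z'-z\in S$. As in [1], the Möbius function is defined by
$$\mu(z)=\sum_{l\ge0}(-1)^l\,\#\{\text{chains }0=z_0<z_1<\dots<z_l=z\}.$$
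The *Hilbert series* and the *Möbius series* of $S$ are
$$H=\sum_{s\in S}t^s,\qquad G=\sum_z\mu(z)\,t^z.$$

Let $K$ be any field. Grade $R=K[x_1,\dots,x_n]$ by $\deg x_i=a_i$, and write $R_z$ for the component of degree $z$. The *toric ideal* $I$ is the kernel of the substitution $x_i\mapsto t^{a_i}$. Put
$$r=n-\dim_{\mathbb Q}\operatorname{span}(a_1,\dots,a_n).$$
The semigroup is a *complete intersection* if $I$ is generated by $r$ homogeneous polynomials.

For $A\subseteq\{1,\dots,n\}$, put $a_A=\sum_{i\in A}a_i$. For a tuple $B=(b_1,\dots,b_q)$ of nonzero elements of $S$ and $\gamma\in\mathbb N^q$, put $\gamma\cdot B=\sum_j\gamma_jb_j$. Let $d_B(z)$ be the number of $\gamma$ with $\gamma\cdot B=z$.

**Theorem 1** ([1, Theorems 3.1, 3.3, 4.1, 4.4 and Corollary 3.5]).

**(a)** We have $HG=1$. If $p$ is a Laurent polynomial and $pH=\sum_w h_wt^w$, then $\sum_wh_w\,\mu(z-w)$ is the coefficient of $t^z$ in $p$. In particular, for $p=\prod_i(1-t^{c_i})$ with $c_i\in\mathbb Z^m$, this sum vanishes unless $z$ is a subset sum of the $c_i$.

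**(b)** If $I$ is generated by $r$ homogeneous polynomials, of degrees $B=(b_1,\dots,b_r)$, then
$$G=\frac{\prod_{i=1}^n(1-t^{a_i})}{\prod_{j=1}^r(1-t^{b_j})},\qquad\text{that is,}\qquad \mu(z)=\sum_A(-1)^{|A|}d_B(z-a_A).$$

**(c)** If $I$ is generated by homogeneous polynomials of one degree $b\neq0$ (a *unique Betti element*), then, with the convention $\binom{-1}{0}=1$,
$$\mu(z)=\sum_{\substack{A\subseteq\{1,\dots,n\},\ k\in\mathbb N\\ z=a_A+kb}}(-1)^{|A|}\binom{k+r-1}{k}.$$

**(d)** Let $S\subseteq\mathbb N$ be minimally generated by $a_1,a_2,a_3$, with $\gcd(a_1,a_2,a_3)=1$. Put $e=\gcd(a_2,a_3)$ and $B=(ea_1,a_2a_3/e)$, and suppose that $ea_1\in\langle a_2,a_3\rangle$. Write $z=\alpha a_1+z'$ with $0\le\alpha<e$ and $e\mid z'$. Then $\mu(z)=0$ if $\alpha\ge2$, and otherwise
$$\mu(z)=(-1)^\alpha\bigl(d_B(z')-d_B(z'-a_2)-d_B(z'-a_3)+d_B(z'-a_2-a_3)\bigr).$$

The statement of [1, Corollary 3.5] has $\sum_{i\in A}b_i$ in place of $a_A$. Its proof shows that this is a misprint. The remaining theorem of [1], the characterization of semigroup posets, is stated and proved in Section 6.

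## 2. Previous proofs and what is new

Before [1], Deddens [5] had computed $\mu$ for two-generated numerical semigroups, and Chappelon and Ramírez Alfonsín [4] had studied generators in arithmetic progression.

In [1], part (a) is derived from Rota's recursion [12]. The difficulty in the explicit formulas lies in the results quoted to prove them, chiefly the product formula for the Hilbert series of a complete intersection. I know of two earlier routes to that formula.

1. **Regular sequences.** Dimension theory shows that $I$ has height $r$. Since polynomial rings are Cohen–Macaulay, its $r$ generators form a regular sequence. Exact sequences then give the product [10, 13]. This is the route behind [1]. Regularity has to be proved, because the hypothesis only counts generators.

2. **Gluings.** Fischer, Morris and Shapiro [6] proved that every complete intersection semigroup is an iterated gluing of free commutative monoids. Assi, García-Sánchez and Ojeda [2] computed the Hilbert series of a gluing.

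For (c), the paper [1] also quotes the theorem of García-Sánchez, Ojeda and Rosales [8] that a unique Betti element forces a complete intersection. That theorem is proved using circuits, Graver bases and gluings. For (d), it quotes Herzog's presentation of $I$ [9].

**What is new.** Section 4 proves (b), in full generality and over every field, by exhibiting a basis of $R_z$. Spanning follows by induction, and independence follows from lowest-order terms at $(1,\dots,1)$. The same linear algebra gives (c). We use no dimension theory, Cohen–Macaulay property, regular sequence or structure theorem for semigroups. I have not found this proof in the literature.

The use of lowest-order terms is familiar from the theory of regular local rings [11, §14]. The point here is that one expansion suffices, because each graded piece of $R/I$ has dimension at most one. The disjoint-support observation in the proof of (c) is [8, Proposition 1(b)], and we reprove it.

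**What is not new.** Our proofs of (a), (d) and the characterization are more direct than those in [1], but their ideas are known.

- The identity $HG=1$ is Möbius inversion in a monoid, in the sense of Cartier and Foata [3]. We prove it by the classical word count, and I do not claim to improve on that one-line argument.
- Part (d) uses a standard normal form for elements of the semigroup.
- Section 6 turns translations into a monoid operation. García-Marco, Knauer and Mercui-Voyant [7] use this device, and they also extend the characterization to groups with torsion.

## 3. Proof of (a)

We first recall why the series can be multiplied. By pointedness, a nonempty sum of generators is nonzero. Hence the vectors $u\in\mathbb N^n$ with $\sum u_ia_i=z$ form an antichain, and antichains in $\mathbb N^n$ are finite (Dickson's lemma). So $R_z$ has finite dimension. The interval $[0,z]$ is also finite, since each of its elements is a subsum of such an expression for $z$.

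The series supported on $S$ therefore form a commutative ring, which we enlarge by allowing Laurent polynomial factors. For $b\in S\setminus\{0\}$, the inverse of $1-t^b$ is $\sum_{k\ge0}t^{kb}$.

A chain starting at $0$ is the same thing as its word of increments $(s_1,\dots,s_l)$, with letters in $S\setminus\{0\}$. Thus $G$ is the sum of $(-t^{s_1})\cdots(-t^{s_l})$ over all such words. A word is either empty or a letter followed by a word, so
$$G=1-(H-1)G.$$
This says $HG=1$. The rest of (a) is the coefficient of $t^z$ in $(pH)G=p$. ∎

## 4. Proofs of (b) and (c)

Write $\mathbf 1=(1,\dots,1)$. Every element of $I$ vanishes at $\mathbf 1$. The substitution $x_i\mapsto t^{a_i}$ sends $p\in R_z$ to $p(\mathbf 1)t^z$, so
$$I\cap R_z=\{p\in R_z: p(\mathbf 1)=0\}.\tag{1}$$

Put $y_i=x_i-1$. The *linear part* of a polynomial is its component of ordinary degree one in the variables $y_i$. Let
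$$L=\Bigl\{w\in\mathbb Z^n:\sum_i w_ia_i=0\Bigr\},$$
a lattice of rank $r$.

**Lemma 2.** *If $f_1,\dots,f_q$ generate $I$, then their linear parts $\ell_1,\dots,\ell_q$ span a space of dimension at least $r$.*

*Proof.* Since $f_j(\mathbf 1)=0$, the linear part of $\sum h_jf_j$ is $\sum h_j(\mathbf 1)\ell_j$. So the span contains the linear part of every element of $I$.

Write $w\in L$ as $u-v$ with $u,v\in\mathbb N^n$. Then $x^u-x^v\in I$ has linear part $\sum w_iy_i$. The group $\mathbb Z^n/L$ embeds in $\mathbb Z^m$, so it is free. A basis of $L$ therefore extends to a basis of $\mathbb Z^n$, and its $r$ vectors remain independent over $K$. ∎

**Proof of (b).** Let $f_1,\dots,f_r$ be the given generators. By Lemma 2, their linear parts $\ell_1,\dots,\ell_r$ are linearly independent. In particular each $f_j$ is nonconstant, so $b_j\in S\setminus\{0\}$.

For each $s\in S$, choose one monomial $M_s$ of degree $s$. Write $f^\gamma=\prod_jf_j^{\gamma_j}$. We claim that the products
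$$M_s\,f^\gamma\qquad(s\in S,\ \gamma\in\mathbb N^r,\ s+\gamma\cdot B=z)\tag{2}$$
form a basis of $R_z$.

*They span.* Use induction on the size of $[0,z]$. If $z\notin S$, then $R_z=0$. Otherwise, let $p\in R_z$. By (1), $p-p(\mathbf 1)M_z\in I$, so
$$p=p(\mathbf 1)M_z+\sum_jh_jf_j\qquad\text{with }h_j\in R_{z-b_j}.$$
Since $[0,z-b_j]\subsetneq[0,z]$, the induction hypothesis applies to each $h_j$.

*They are independent.* As $z$ is fixed, each $\gamma$ occurs at most once in (2). Since $M_s(\mathbf 1)=1$,
$$M_sf^\gamma=\ell^\gamma+(\text{terms of degree}>|\gamma|\text{ in }y),\qquad |\gamma|=\textstyle\sum_j\gamma_j.$$
Suppose there is a nontrivial linear relation with coefficients $c_\gamma$, and let $N$ be the least $|\gamma|$ with $c_\gamma\ne0$. The component of degree $N$ in $y$ is
$$\sum_{|\gamma|=N}c_\gamma\ell^\gamma=0.$$
This is impossible, because a linear change of coordinates turns $\ell_1,\dots,\ell_r$ into distinct variables. The claim follows.

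Now compute $\sum_z(\dim R_z)\,t^z$ twice, first from the monomial basis and then from (2):
$$\frac1{\prod_i(1-t^{a_i})}=\frac{H}{\prod_j(1-t^{b_j})}.$$
Multiplying by $G\prod_i(1-t^{a_i})$ and using (a) gives the formula for $G$. The formula for $\mu$ follows from
$$\prod_i(1-t^{a_i})=\sum_A(-1)^{|A|}t^{a_A},\qquad \prod_j(1-t^{b_j})^{-1}=\sum_zd_B(z)t^z.\qquad∎$$

For example, take $S=\langle2,3\rangle$ and $f=x_1^3-x_2^2$. One basis of $R_{12}$ of the form (2) is $x_1^6,\ x_1^3f,\ f^2$. These vanish at $(1,1)$ to orders $0,1,2$.

**Proof of (c).** If $I=0$, then $r=0$ by Lemma 2, and (b) gives the result. Otherwise, let $x^{u_0},\dots,x^{u_q}$ be all the monomials of degree $b$. By (1), the $q$ binomials $x^{u_j}-x^{u_0}$, $1\le j\le q$, span $I\cap R_b$. So they generate $I$, and Lemma 2 gives $q\ge r$.

No two of these monomials share a variable $x_i$. If two did, their difference divided by $x_i$ would be a nonzero element of $I$ of degree $b-a_i$. But every nonzero homogeneous element of $I$ has degree in $b+S$, and $-a_i\notin S$.

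Thus the $u_j$ are nonzero vectors with disjoint supports. The $q$ vectors $u_j-u_0\in L$ are therefore independent, and $q\le r$. Hence (b) applies with $B=(b,\dots,b)$. It remains to expand
$$(1-t^b)^{-r}=\sum_{k\ge0}\binom{k+r-1}{k}t^{kb}.\qquad∎$$

## 5. Proof of (d)

Minimality of the generating set gives $e\ge2$. Every element of $S$ has a unique expression
$$ia_1+ja_2+ka_3,\qquad 0\le i<e,\quad 0\le j<a_3/e,\quad k\ge0.$$
For existence, reduce $i$ using $ea_1\in\langle a_2,a_3\rangle$, and then reduce $j$ using $(a_3/e)a_2=(a_2/e)a_3$. For uniqueness, the residue modulo $e$ determines $i$. After subtracting $ia_1$ and dividing by $e$, the residue modulo $a_3/e$ determines $j$. Hence
$$H=\frac{1-t^{ea_1}}{1-t^{a_1}}\cdot\frac{1-t^{a_2a_3/e}}{1-t^{a_2}}\cdot\frac1{1-t^{a_3}}.$$
By (a),
$$G=F-t^{a_1}F,\qquad\text{where } F=(1-t^{a_2})(1-t^{a_3})\sum_zd_B(z)t^z.$$
All exponents in $F$ are multiples of $e$. So $F$ supplies the terms of $G$ with $\alpha=0$, the series $-t^{a_1}F$ supplies those with $\alpha=1$, and there are no others. Reading off coefficients gives (d). ∎

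## 6. The characterization of semigroup posets

Let $Q$ be a locally finite poset with least element $o$; in the notation of [1], $Q=\mathcal P_x$. A *translation family* is a family of pairwise commuting order isomorphisms
$$g_y:Q\to\{z\in Q:z\ge y\}\qquad(y\in Q),$$
with $g_o=\mathrm{id}$. A poset with such a family is called *autoequivalent*.

An *atom* is an element covering $o$. If there are finitely many atoms $q_1,\dots,q_n$, define
$$f(u)=g_{q_1}^{u_1}\cdots g_{q_n}^{u_n}(o)\quad(u\in\mathbb N^n),\qquad \Lambda=\{u-v:f(u)=f(v)\}.$$
Call $\Lambda$ *saturated* if $kw\in\Lambda$, with $w\in\mathbb Z^n$ and $k\ge1$, implies $w\in\Lambda$.

**Theorem 3** ([1, Theorem 5.5]). *The poset $Q$ is isomorphic to $(S,\le)$ for some finitely generated pointed $S\subseteq\mathbb Z^m$ if and only if $Q$ has finitely many atoms and a translation family for which $\Lambda$ is saturated.*

*Proof.* Suppose that $Q$ has finitely many atoms and a translation family. Isomorphisms preserve least elements, so $g_y(o)=y$. Define
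$$y+z=g_y(z)=g_yg_z(o).$$
This operation is commutative and has identity $o$. It is associative, because
$$(y+z)+w=g_wg_y(z)=g_yg_w(z)=y+(z+w).$$
It is cancellative, because each $g_y$ is injective. From the image of $g_y$ we also get
$$y\le z\iff z\in y+Q.\tag{3}$$

The atoms generate this monoid. Indeed, any $y\ne o$ lies above an atom $q_i$, so $y=q_i+z$ for some $z$. The interval $[o,z]\cong[q_i,y]$ is smaller than $[o,y]$, so induction applies.

Thus $Q$ embeds in its group of differences $D$, and $f(u)=\sum u_iq_i$ extends to a surjective homomorphism $\mathbb Z^n\to D$ with kernel $\Lambda$. Consequently
$$\Lambda\text{ is saturated}\iff D\text{ is torsion-free}\iff D\cong\mathbb Z^m\text{ for some }m.\tag{4}$$

If $\Lambda$ is saturated, (4) realizes $Q$ as a finitely generated submonoid of $\mathbb Z^m$. By (3) its order is the semigroup order, and antisymmetry makes it pointed.

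Conversely, let $Q=S$. Its atoms are among the generators of $S$, and $g_y(z)=y+z$ is a translation family. Here $D$ is a subgroup of $\mathbb Z^m$, so $\Lambda$ is saturated by (4). ∎
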